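\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\U}{\mathrm{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{The number of qubits on which a gate set becomes universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a set of $n$-qubit gates that is universal on some number of qubits. Jeandel showed that $2n-5$ qubits can be needed. The best upper bound so far, $16n-15$, is due to Karamchedu, Fox and Gottesman, who asked whether it is optimal. We determine the worst case up to an additive constant: $2n+14$ qubits always suffice, and $2n-1$ are sometimes necessary.
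\\[.5cm]
\textbf{Keywords:} Ancilla, commutant, partial trace, quantum gate, tensor invariants, universality.
\end{abstract}

\section{Introduction}
Let $V=\C^2$ with its standard Hermitian form and let $H_N=V^{\otimes N}$. We call the tensor factors \emph{sites}; the symmetric group $S_N$ permutes them. For $n\geq 2$, an \emph{$n$-qubit gate set} is a finite subset $\Gamma$ of the unitary group $\U(H_n)$. It is \emph{$N$-universal}, for $N\geq n$, if the scalars and the gates, applied to all ordered $n$-tuples of distinct sites, generate a dense subgroup of $\U(H_N)$. An $N$-universal set is also $(N+1)$-universal \cite{DiV,Iva}. We call $\Gamma$ \emph{eventually universal} if it is $N$-universal for some $N$, and write $K(\Gamma)$ for the least such $N$. Define
\begin{equation}
K(n):=\sup\{K(\Gamma)\mid \Gamma \text{ an eventually universal $n$-qubit gate set}\}.
\end{equation}
Thus $K(n)-n$ is the number of ancillas beyond which further ancillas cannot make a gate set universal.

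The problem of bounding $K(n)$ goes back to Jeandel \cite{Jea}. For $n=2^k+2$, $k\geq2$, he constructed gate sets with $2n-5\leq K(\Gamma)\leq 2n-3$. Ivanyos \cite{Iva} proved that $K(n)\leq 256(n-1)+1$, which makes eventual universality decidable. He expected that this bound is not tight, and raised the problem of exploiting the fact that the invariants in his proof form an algebra. Karamchedu, Fox and Gottesman \cite{KFG} lowered the bound to $16(n-1)+1$. They left open whether it is optimal, and asked about lower bounds. We show that the coefficient $2$ in Jeandel's examples is the true one.

\begin{theorem}\label{thm:main}
For every $n\geq 2$,
\begin{equation}
2n-1\leq K(n)\leq 2n+14.
\end{equation}
\end{theorem}

The earlier upper bounds apply a general estimate of Lazard \cite{Laz} to an ideal in $256$ or $16$ variables. Even for the weaker property of acting irreducibly, which involves four variables, that estimate gives $4n-3$. To reach $2n$, we use two qubits in the singlet state to contract one site of a gate. Repeated contraction produces operators on few sites, and hence equations of bounded degree. The main work is to show that these equations remain valid on the original number of qubits. Closing an algebra of tensors under contractions in order to compare it with its symmetry group is a technique of \cite{Sch,DR}. There the number of tensor factors is unrestricted, whereas here it is the quantity to be controlled.

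\begin{rem}
The bounds in \cite{Iva,KFG} are proved for $V=\C^d$, where they read $d^8(n-1)+1$ and $d^4(n-1)+1$. Our lower bound extends to $d(n-1)+1$, so a dependence on $d$ is unavoidable. Our upper bound is specific to qubits, and we do not claim that the constant $14$ is optimal. Like the earlier upper bounds, it relies on the classification of finite simple groups.
\end{rem}

Section 2 proves the lower bound. Section 3 sets up notation and states the central result, Theorem~\ref{thm:irr}, on irreducibility. Section 4 studies algebras of operators on symmetric tensors, and Section 5 uses them to prove Theorem~\ref{thm:irr}. Section 6 passes from irreducibility to universality at the cost of five more qubits.

\section{Gates that need many ancillas}
For $N\geq n$, let $G_N$ be the closed subgroup of $\U(H_N)$ generated by $\Gamma\otimes 1$, $S_N$ and the scalars. By \cite[Lemma 4]{Iva}, $\Gamma$ is $N$-universal if and only if $G_N=\U(H_N)$. Let $V_r\subseteq H_r$ be the space of symmetric tensors and let $\Pi_r$ be the orthogonal projection onto it. In this section only, $V=\C^d$ with $d\geq 2$ arbitrary. As in Jeandel's construction, the obstruction below comes from the pigeonhole principle.

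\begin{prop}\label{prop:lower}
Let $\Gamma$ generate a dense subgroup of $\U(V_n)$ and act as the identity on $V_n^\perp$. Then $\Gamma$ is eventually universal and $K(\Gamma)\geq d(n-1)+1$.
\end{prop}

\begin{proof}
Let $\varepsilon$ span $\bigwedge^dV\subseteq H_d$. Among any $n$ sites of $\varepsilon^{\otimes(n-1)}$, two belong to the same copy of $\varepsilon$. So this vector is killed by $\Pi_n$ in every position, and is fixed by every gate. Hence $\Gamma$ is not $d(n-1)$-universal.

The equations $[\gamma,g^{\otimes n}]=0$, for $\gamma\in\Gamma$, say that $g\in\End(V)$ acts on $V_n$ as a scalar. They define the reduced point $[1]$ of $\PP(\End V)$. By formula \eqref{eq:hilbert} below, which holds for every $d$, some $G_N$ is irreducible. For every unit vector $\psi$, the Lie algebra of $G_{N+2}$ contains $i|\psi\rangle\langle\psi|^{\otimes n}$ in every position. Averaging over $G_N$ replaces the factors on the first $N$ sites by positive scalars. So the Lie algebra contains $i|\psi\rangle\langle\psi|$ and $i|\psi\rangle\langle\psi|^{\otimes 2}$. The former span $\mathfrak u(V)$ on each site, and the operators on two sites that are traceless in both factors form an irreducible module for these. Therefore $G_{N+2}$ contains all two-site gates, and equals $\U(H_{N+2})$ by \cite{DiV,Iva}.
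\end{proof}

\section{Framework and notation}
From now on $V=\C^2$. We regard $G_N$ as a subgroup of $G_{N+1}$. If $G_N$ is irreducible, then so is $G_{N+1}$. Sections 4 and 5 are devoted to the following result.

\begin{theorem}\label{thm:irr}
Let $\Gamma$ be an $n$-qubit gate set. If $G_N$ is irreducible for some $N$, then $G_{2n+9}$ is irreducible.
\end{theorem}

Let $R=\C[g_{00},g_{01},g_{10},g_{11}]$ be the ring of polynomial functions on $\End(V)$. The commutant $\Sigma_N$ of $S_N$ in $\End(H_N)$ is spanned by the operators $g^{\otimes N}$, and is dual to $R_N$. Each $p\in R_k$ with $k\leq N$ defines a linear map
\begin{equation}
\Sigma_N\to\Sigma_{N-k},\qquad X\mapsto p\cdot X,\qquad p\cdot g^{\otimes N}=p(g)\,g^{\otimes(N-k)}.
\end{equation}
This map applies a linear functional on $\End(H_k)$ to the last $k$ sites. We let $a\in\End(H_r)$ act on more than $r$ sites as $a\otimes1$. Then $X\in\Sigma_N$ commutes with $a$ if and only if $q\cdot X=0$ for every matrix entry $q\in R_r$ of $[a,g^{\otimes r}]$. In that case $p\cdot X$ also commutes with $a$, provided that $N-k\geq r$.

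Let $I\subseteq R$ be the ideal generated by the entries of $[\gamma,g^{\otimes n}]$ for $\gamma\in\Gamma$. The commutant of $G_N$ is the annihilator of $I_N$ in $\Sigma_N$. So, as in \cite[Section 3.1]{Iva},
\begin{equation}\label{eq:hilbert}
\dim\End_{G_N}(H_N)=\dim(R/I)_N.
\end{equation}

Let $\delta=\det\in R_2$ and let $s$ be a unit vector in $\bigwedge^2V$. For $X\in\Sigma_N$ we have $X(v\otimes s)=(\delta\cdot X)v\otimes s$, as one checks on $X=g^{\otimes N}$. For an $S_N$-stable subspace $W\subseteq H_N$ put
\[
\delta W:=\{v\in H_{N-2}\mid v\otimes s\in W\}.
\]
Then $\delta(\im X)=\im(\delta\cdot X)$. The space $W$ is the sum of its $S_N$-invariants and the spaces $(1-\tau)W$, with $\tau$ a transposition. Hence
\begin{equation}\label{eq:layers}
W=(W\cap V_N)+\sum_{\sigma\in S_N}\sigma(\delta W\otimes s).
\end{equation}

We write $\Tr$ for the trace, and $\tr a\in\End(H_{r-1})$ for the partial trace of $a\in\End(H_r)$ over its last site. For $r<N$,
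\begin{equation}\label{eq:contract}
X\in\Sigma_N\text{ commutes with }a\quad\Longrightarrow\quad\delta\cdot X\text{ commutes with }\tr a.
\end{equation}
Indeed, if $a$ is placed on the sites $1,\ldots,r-1,N-1$, then its compression to $H_{N-2}\otimes s$ is $\frac12\tr a$.

For a set $\mathcal S\subseteq\End(H_r)$ closed under adjoints, we call $W\subseteq H_N$ \emph{$\mathcal S$-stable} if it is stable under both $\mathcal S$ and $S_N$. If $N\geq r+2$, then $\delta W$ is both $\mathcal S$-stable and $(\tr\mathcal S)$-stable. To see this, apply the preceding observations to the orthogonal projection onto $W$.

For a unit vector $\psi\in V$, choose an orthonormal basis $\psi,\psi^\perp$. The \emph{$\psi$-weight} of a tensor product of these basis vectors is its number of factors $\psi^\perp$. Let $e_j^\psi\in V_r$ be the normalized sum of the products of weight $j$. When $\psi$ is fixed, we write $|0\rangle,|1\rangle,e_j$ for $\psi,\psi^\perp,e_j^\psi$. A \emph{divisor} is a finite sum $Z=\sum\kappa_\psi[\psi]$ of points of $\PP(V)$ with nonnegative integer coefficients, and $\deg Z=\sum\kappa_\psi$. Define
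\begin{equation}
F_N(Z):=\sum_{[\psi]}\operatorname{span}\{\text{vectors in $H_N$ of $\psi$-weight less than $\kappa_\psi$}\}.
\end{equation}
In particular, $F_N(0)=0$. Let $Z^+$ be obtained from $Z$ by adding one to each nonzero coefficient. The vector $s$ has $\psi$-weight one for every $\psi$, so \eqref{eq:layers} gives
\begin{equation}\label{eq:lift}
\delta W\subseteq F_{N-2}(Z)\quad\Longrightarrow\quad W\subseteq F_N(Z^+)+V_N.
\end{equation}

\section{Algebras acting on symmetric tensors}
An \emph{$r$-site algebra} is a $*$-subalgebra $\B\subseteq\End(V_r)$ containing $\Pi_r$. Its elements act as zero on $V_r^\perp$. We call $\B$ \emph{scalar} if $\B=\C\Pi_r$, and \emph{diagonal} if, for some $\psi$, all $e_j^\psi$ are common eigenvectors of $\B$. Let $\B^\downarrow$ be the $(r-1)$-site algebra generated by $\tr\B$. We first show that contraction does not destroy a nonscalar algebra on seven or more sites.

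\begin{lemma}\label{lem:nonscalar}
If $r\geq7$ and the $r$-site algebra $\B$ is not scalar, then $\B^\downarrow$ is not scalar.
\end{lemma}

\begin{proof}
Choose an orthogonal projection $P\in\B$ of rank $m$ with $(r+1)/2\leq m\leq r$, and suppose that $\tr P$ is a multiple of $\Pi_{r-1}$. The projection $\Theta=\Pi_r\otimes1-\Pi_{r+1}$ has rank $r$. Its image is that of the map $u\mapsto(\Pi_r\otimes1)(u\otimes s)$ on $V_{r-1}$, which is a multiple of an isometry. Under this map, $\Theta P\Theta$ corresponds to a multiple of $\tr P$. Hence $\Theta P\Theta=\alpha\Theta$ for some $\alpha$. Schur's Lemma gives
\[
\tr\Theta=\frac r{r+1}\Pi_r,\qquad \tr\Pi_{r+1}=\frac{r+2}{r+1}\Pi_r,
\]
and taking traces shows that $\alpha=m/(r+1)$.

Put $A=\Pi_{r+1}P\Pi_{r+1}$ and $B=\Pi_{r+1}P\Theta$. From $P^2=P$ we get $B^*B=\alpha(1-\alpha)\Theta$ and $AB=(1-\alpha)B$. So $T=A-(1-\alpha)\Pi_{r+1}$ vanishes on an $r$-dimensional subspace of $V_{r+1}$. Thus $T$ has rank at most $2$, and $\tr T$ has rank at most $4$. On the other hand, $A=P-\Theta P-P\Theta+\alpha\Theta$, which gives
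\[
(r+1)\tr T=2P+(2m-r-2)\Pi_r.
\]
This operator has the nonzero eigenvalue $2m-r$ on $\im P$, so $m\leq4$. That forces $r=7$ and $m=4$. But then the operator is $2P-\Pi_7$, which has rank $8$.
\end{proof}

Call a divisor $Z$ \emph{admissible} for an $r$-site algebra $\B$ if $e_j^\psi$ is a common eigenvector of $\B$ whenever $j<\kappa_\psi$ and $j\leq r$. In that case $\B$ preserves each $\psi$-weight space of $H_r$ of weight less than $\kappa_\psi$, so $F_M(Z)$ is $\B$-stable for all $M\geq r$. The coefficientwise maximum of two admissible divisors is admissible.

\begin{lemma}\label{lem:admissible}
Let $Z$ be admissible for a nondiagonal $r$-site algebra $\B$. Then $\deg Z\leq r$. If $Z$ is also admissible for $\B^\downarrow$, then $Z^+$ is admissible for $\B$.
\end{lemma}

\begin{proof}
Suppose that $\deg Z>r$. No nonzero binary form of degree $r$ vanishes on $Z$, so the eigenvectors $e_j^\psi$ with $j<\kappa_\psi$ span $V_r$. If $Z$ is supported on a pair of orthogonal lines, then $\B$ is diagonal. Otherwise the support has at least two points, and its nonorthogonality graph is connected. If $[\psi]$ and $[\varphi]$ are distinct and not orthogonal, then $e_0^\varphi$ is not orthogonal to any $e_j^\psi$. Nonorthogonal eigenvectors of a $*$-algebra have the same character. Hence all our eigenvectors have the same character, and $\B$ is scalar. Both cases contradict the hypothesis.

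For the second statement, fix $\psi$ with $1\leq\kappa=\kappa_\psi\leq r$. In the bases $e_j$ we have
\begin{equation}\label{eq:trace}
r\,(\tr b)_{ij}=\sqrt{(r-i)(r-j)}\;b_{ij}+\sqrt{(i+1)(j+1)}\;b_{i+1,j+1}.
\end{equation}
Taking $j=\kappa-1$ shows that $b_{i\kappa}=0$ for all $b\in\B$ and $i>\kappa$. The same holds for $i<\kappa$, because $e_i$ is then an eigenvector of $b^*$. So $e_\kappa$ is an eigenvector.
\end{proof}

The next lemma recovers eigenvectors from a stable subspace.

\begin{lemma}\label{lem:local}
Let $\mathcal S\subseteq\End(H_r)$ be closed under adjoints and let $W\subseteq H_M$ be $\mathcal S$-stable. Let $Z$ be a minimal divisor with $W\subseteq F_M(Z)$, and assume that $M\geq r+\deg Z-1$. Then $\psi^{\otimes r}$ is a common eigenvector of $\mathcal S$ for each $[\psi]$ in the support of $Z$. If $\mathcal S$ is an $r$-site algebra, then $Z$ is admissible for it.
\end{lemma}

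\begin{proof}
Fix $\psi$ with $\kappa=\kappa_\psi\geq1$, and let $0\leq j\leq\min(\kappa-1,r)$. By minimality, some $v\in W$ can be written as $v_1+v_2$, where $v_2\in F_M(Z-\kappa[\psi])$ and $v_1\in F_M(\kappa[\psi])$ has a nonzero component of weight $\kappa-1$. Contract this component with $\langle1|$ on $\kappa-1-j$ sites, chosen so that the result is nonzero. The result is a function $h$ on the $j$-subsets of the remaining $L$ sites, where
\[
L=M-(\kappa-1-j)\geq r+j+(\deg Z-\kappa).
\]
For $j\leq r\leq L-j$, the inclusion matrix of $j$-subsets against $r$-subsets of an $L$-set has rank $\binom Lj$ \cite{Got}. So there is an $r$-subset $Y$ with $\sum_{J\subseteq Y}h(J)\neq0$.

Let $\ell:H_M\to H_r$ contract the sites outside $Y$ with the following product covector. Use $\langle1|$ on the sites already chosen. For each $[\varphi]\neq[\psi]$, use a nonzero covector vanishing at $\varphi$ on $\kappa_\varphi$ further sites. Use $\langle0|$ on the rest. Then $\ell$ kills $F_M(Z-\kappa[\psi])$, so $U_j:=\ell(W)$ has components of weight at most $j$ only. The covectors of the last two kinds do not vanish at $|0\rangle$. Hence the weight-$j$ component of $\ell(v)$ is a nonzero multiple of the restriction of $h$ to $Y$, and it is not orthogonal to $e_j$.

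Each $U_j$ is $\mathcal S$-stable. Since $U_0=\C\psi^{\otimes r}$, the first statement follows. If $\mathcal S$ is an $r$-site algebra, it preserves $\Pi_r(U_0+\cdots+U_j)=\operatorname{span}(e_0,\ldots,e_j)$ for each $j$ as above. As it is closed under adjoints, each such $e_j$ is an eigenvector.
\end{proof}

In \eqref{eq:lift} the degree of the divisor may double, and the summand $V_N$ is uncontrolled. Stability under a nondiagonal algebra removes both losses.

\begin{prop}\label{prop:climb}
Let $\B$ be a nondiagonal $r$-site algebra with $r\geq2$, and let $W\subseteq H_M$ be $\B$-stable, where $M\geq2r$. Suppose that $\delta W\subseteq F_{M-2}(Z)$ with $\deg Z\leq M-r-1$. Then $W\subseteq F_M(Z')$ for some $Z'$ of degree at most $r$.
\end{prop}

\begin{proof}
We may take $Z$ minimal. The space $\delta W$ is stable under $\B$ and $\B^\downarrow$, so by Lemma~\ref{lem:local} the divisor $Z$ is admissible for both. By Lemma~\ref{lem:admissible}, $Z^+$ is admissible for $\B$, and therefore $F=F_M(Z^+)$ is $\B$-stable. Let $U$ be the orthogonal projection of $W$ to $F^\perp$. It is $\B$-stable, and \eqref{eq:lift} shows that $U\subseteq V_M$.

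For $v\in U$ and $b\in\B$, both $v$ and $bv$ are symmetric. So $bv$ does not depend on the sites to which $b$ is applied. Since there are two disjoint sets of $r$ sites, $\B$ acts commutatively on $U$. Hence $U$ has a basis of common eigenvectors.

Let $v$ be one of them. As $\dim\B\geq2$, some nonzero element of $\B$ kills $v$. So $v$ is killed by contraction with a nonzero binary form of degree $r$. By the apolarity lemma for binary forms \cite[Section 1.3]{IK}, $v$ lies in $F_M(Z_v)$, where $Z_v$ is the divisor of that form. Since $M\geq2r$, Lemma~\ref{lem:local} applies to $\C v$, and allows us to replace $Z_v$ by an admissible divisor. Let $Z'$ be the maximum of $Z^+$ and these divisors. Then $W\subseteq F+U\subseteq F_M(Z')$, and $\deg Z'\leq r$ by Lemma~\ref{lem:admissible}.
\end{proof}

Diagonal algebras need a separate argument.

\begin{lemma}\label{lem:dicke}
Let $0\leq w\leq t$ and $L\geq2t$. Let $W\subseteq H_L$ be $S_L$-stable and killed by the $t$-site operator $b=|e_w\rangle\langle e_w|$. Then $W\subseteq F_L(w[\psi]+(t-w)[\psi^\perp])$.
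\end{lemma}

\begin{proof}
Both $b$ and $S_L$ preserve weights. So we may assume that $W$ consists of vectors of one weight $j$, with $w\leq j\leq L-t+w$, and we must show that $W=0$. This is clear for $t=0$. Let $t\geq1$. The space $\delta W$ has weight $j-1$ and is killed by $\tr b$. By \eqref{eq:trace}, it is killed by the $(t-1)$-site operator $|e_w\rangle\langle e_w|$ if $w<t$, and by $|e_{w-1}\rangle\langle e_{w-1}|$ if $w>0$. By induction, these two conditions exclude every weight of $H_{L-2}$ in the interval $[w-1,L-t+w-1]$. Hence $\delta W=0$, and \eqref{eq:layers} gives $W\subseteq\C e_j$. But $b$ does not kill $e_j\in V_L$.
\end{proof}

\begin{prop}\label{prop:diagonal}
Let $\B$ be a nonscalar $r$-site algebra that is diagonal with respect to $\psi=|0\rangle$. Let $X\in\Sigma_M$ commute with $\B$, where $M\geq2r+8$. Then there is a divisor $Z$ of degree $r+3$ such that $\im(q\cdot X)\subseteq F_{M-2}(Z)$ for all
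\begin{equation}\label{eq:quadrics}
q\in\{g_{00}g_{01},\ g_{00}g_{10},\ g_{11}g_{01},\ g_{11}g_{10}\}.
\end{equation}
\end{prop}

\begin{proof}
Choose a projection in $\B$ whose diagonal entries satisfy $P_{w-1}\neq P_w$ for some $1\leq w\leq r$. After exchanging $|0\rangle$ and $|1\rangle$ if necessary, $2w\leq r+1$. Put $t=r+1$. The operator $\Pi_t(P\otimes1)\Pi_t$ commutes with $X$ and is diagonal, with entries
\[
\frac{(t-u)P_u+uP_{u-1}}{t}\qquad(0\leq u\leq t).
\]
The entry at $w$ is $w/t$ or $1-w/t$, and it can recur only at $t-w$. Replace $P$ by the corresponding spectral projection. It has $P_{w-1}=0$ and $P_w=1$, so we can repeat this step twice with the same $w$. We obtain $t=r+3$ and a $t$-site projection
\[
P=\sum_{u\in T}|e_u\rangle\langle e_u|,\qquad w\in T\subseteq\{w,t-w\},\qquad t-2w\geq2,
\]
that commutes with $X$.

Write $XP=\sum_{u,u'\in T}|e_u\rangle\langle e_{u'}|\otimes X_{uu'}$ with $X_{uu'}\in\Sigma_{M-t}$. Let $\tau$ exchange the sites $t$ and $t+1$. No two elements of $T$ are consecutive, so
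\[
P\tau P=\sum_{u\in T}|e_u\rangle\langle e_u|\otimes D_u,\qquad D_u=\operatorname{diag}(1-u/t,\ u/t).
\]
As $X$ commutes with this operator, $\big((D_u)_{ii}-(D_{u'})_{jj}\big)\,g_{ij}\cdot X_{uu'}=0$ for all $i,j$. If $u\neq u'$, then $g_{00}$ and $g_{11}$ kill $X_{uu'}$. If $u=u'$, then $g_{01}$ and $g_{10}$ do, because $u\neq t/2$. Hence $P(q\cdot X)=0$ for each $q$ in \eqref{eq:quadrics}. Now apply Lemma~\ref{lem:dicke} with $L=M-2\geq2t$.
\end{proof}

\section{A proof of Theorem \ref{thm:irr}}
Let $\A\subseteq\End(H_n)$ be the $*$-algebra generated by $\Gamma$ and $S_n$, and put $N=2n+9$. The hypothesis of the theorem has two consequences. First, by \eqref{eq:hilbert}, the ideal $I$ defines a single reduced point of $\PP^3$. Second, no vector $\psi^{\otimes n}$ is a common eigenvector of $\A$, since otherwise every $G_M$ would preserve the line through $\psi^{\otimes M}$.

\begin{proof}[Proof of Theorem \ref{thm:irr}]
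Put $\B_n=\Pi_n\A\Pi_n$. We claim that $\B_n$ is not scalar. Suppose it is, and let $\pi$ be a minimal projection of $\C[S_n]$ orthogonal to $\Pi_n$. By Schur--Weyl duality, $\pi$ has rank at most $n-1$ on $H_n$. For $a\in\A$, the operator $\Pi_na^*\pi a\Pi_n$ is then a multiple of $\Pi_n$ of rank at most $n-1$, so $\pi a\Pi_n=0$. Thus $\A$ preserves $V_n$ and acts on it by scalars. This makes every $\psi^{\otimes n}$ an eigenvector, which proves the claim.

Define $\B_{r-1}=\B_r^\downarrow$. Let $r_0\leq n$ be the largest index such that $r_0\leq6$ or $\B_{r_0}$ is diagonal. By Lemma~\ref{lem:nonscalar}, $\B_{r_0}$ is not scalar. If it is diagonal, let $Q$ be the set \eqref{eq:quadrics}, written in the corresponding basis of $V$. Otherwise let $Q$ be the set of entries of $[b,g^{\otimes r_0}]$ for $b\in\B_{r_0}$. In both cases the elements of $Q$ are forms of a common degree $f\leq6$.

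The zero set of $Q$ in $\PP^3$ has dimension at most one. In the first case it is a pair of lines. In the second case its invertible elements form an algebraic subgroup of $\mathrm{PGL}_2$ that is closed under adjoints, and hence reductive. This subgroup is proper by Schur's Lemma, so it has dimension at most one. Moreover, the zero set does not contain the irreducible quadric $\delta=0$, because the operators $g^{\otimes r_0}$ with $g$ of rank one span $\End(V_{r_0})$.

Let $X\in\Sigma_N$ commute with $G_N$. The main step is to show that
\begin{equation}\label{eq:small}
q\cdot X=0\qquad\text{for all }q\in Q.
\end{equation}
For $r_0\leq r\leq n$ put $X_r=\delta^{n-r}\cdot X\in\Sigma_{2r+9}$. By \eqref{eq:contract}, $X_r$ commutes with $\B_r$. Fix $q\in Q$ and put
\[
W_r=\im(q\cdot X_r)\subseteq H_{M_r},\qquad M_r=2r+9-f\geq2r+3.
\]
Then $W_r$ is $\B_r$-stable, and $\delta W_r=W_{r-1}$ for $r>r_0$. We prove by induction that $W_r\subseteq F_{M_r}(Z_r)$ for some $Z_r$ of degree at most $r+3$. For $r=r_0$ this follows from Proposition~\ref{prop:diagonal} in the first case, while $W_{r_0}=0$ in the second. For $r>r_0$ the algebra $\B_r$ is nondiagonal and $\deg Z_{r-1}\leq r+2\leq M_r-r-1$, so Proposition~\ref{prop:climb} gives the induction step.

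Now take $Z_n$ minimal. The space $W_n$ is $\A$-stable and $M_n\geq n+\deg Z_n-1$. If $Z_n\neq0$, Lemma~\ref{lem:local} yields an eigenvector $\psi^{\otimes n}$ of $\A$. So $Z_n=0$ and $W_n=0$, which proves \eqref{eq:small}.

We finish with the Koszul complex argument of \cite{Laz}, applied on a curve. Choose coprime forms $q_1,q_2$ in the span of $Q$, and let $C\subseteq\PP^3$ be the complete intersection scheme they define. Then
\[
R/(q_1,q_2)=\bigoplus_kH^0(\OO_C(k)),\qquad H^1(\OO_C(k))=0\quad\text{for }k>2f-4.
\]
Let $\mathcal J\subseteq\OO_C$ be the ideal sheaf generated by $I$. It has colength at most one. Let $\mathcal K$ be the kernel of the surjection $I_n\otimes\OO_C(-n)\to\mathcal J$. The Koszul map $\bigwedge^2I_n\otimes\OO_C(-2n)\to\mathcal K$ is surjective outside at most one point, so it induces a surjection on $H^1$ after any twist. As $N-2n=9>2f-4$, we get $H^1(\mathcal K(N))=0$. Hence $I_N$ maps onto $H^0(\mathcal J(N))$, and
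\[
\dim\big(R/(I+(q_1,q_2))\big)_N\leq1.
\]
By \eqref{eq:small}, the commutant of $G_N$ annihilates $(I+(q_1,q_2))_N$. So it is one-dimensional, and $G_N$ is irreducible.
\end{proof}

\section{From irreducibility to universality}
In this section $\Gamma$ is eventually universal. By Theorem~\ref{thm:irr}, $G_N$ is irreducible for all $N\geq2n+9$. Put
\[
M=2n+14,\qquad G=G_M,\qquad H=H_M.
\]
Note that $M$ is even and at least $18$. We show that $G=\U(H)$ by examining a minimal normal subgroup, in the manner of Aschbacher \cite{Asc} and Guralnick and Tiep \cite{GT}.

Let $\tau$ and $c$ be a transposition and a $3$-cycle of the last three sites. Then $\Tr\tau=2^{M-1}$ and $\Tr c=2^{M-2}$. Since $\bigwedge^3V=0$, the sign representation of $\langle\tau,c\rangle\cong S_3$ does not occur in $H$. An operator that commutes with $G_{M-3}$ is supported on the last three sites. Let $G_N^+$ be the closed subgroup generated by the $G_N$-conjugates of the alternating group $A_N$.

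\begin{lemma}\label{lem:lines}
Let $N\geq2n+10$. Then $G_N$ preserves no line of bilinear forms on $H_N$, and no line in $\End(H_N)$ other than the scalars. Moreover, $G_N^+$ is irreducible.
\end{lemma}

\begin{proof}
Let $y$ span a stable line of either kind. By Schur's Lemma, each character of $G_{N-1}$ occurs at most once among the operators on $H_{N-1}$, and at most once among the bilinear forms. So $y=y'\otimes z$, with $z$ on the last site. The line is $S_N$-stable, so $y$ is proportional to $z^{\otimes N}$. Then every gate preserves the line through $z^{\otimes n}$, and every $G_{N'}$ preserves the line through $z^{\otimes N'}$. By eventual universality, $z$ is a scalar operator.

The sign representation of $S_N$ does not occur in $\End(V)^{\otimes N}$, so $S_N$ acts trivially on the commutant of $G_N^+$. The action of a gate on this commutant is therefore independent of its position. Two gates can be placed on disjoint sites, so $G_N$ acts on the commutant through an abelian group. Hence the commutant is spanned by stable lines, and consists of scalars.
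\end{proof}

\begin{lemma}\label{lem:primitive}
\begin{enumerate}
\item[(i)] Every commutative $G$-stable unital $*$-subalgebra of $\End(H)$ consists of scalars.
\item[(ii)] If $H=U\otimes U'$ and $S_M$ normalizes $\End(U)\otimes1$, then $U$ or $U'$ is one-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not. The group $G$ permutes the minimal projections of the subalgebra. The cycle $c$ fixes at least one of them, since $\Tr c\neq0$. It does not fix all of them, since $G_M^+$ is irreducible. The sum $y$ of the fixed projections commutes with $G_{M-3}$, so it is a nonscalar operator on three sites. All its $G$-conjugates commute.

Applying a suitable functional to two of the sites of $y$ gives a nonscalar Hermitian operator $z$ on the third. Write $z_i$ for $z$ on site $i$. Let $\gamma\in\Gamma$ and $i,j\leq n$. Place one copy of $y$ on the sites $i,n+1,n+2$ and another on $j,n+3,n+4$, with the third site at $i$ and $j$, respectively. Conjugate the first copy by $\gamma$, and apply the two functionals to the commutator. This gives $[\gamma z_i\gamma^{-1},z_j]=0$. So every gate is monomial in the product eigenbasis of $z$, which contradicts eventual universality.

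(ii) The group $S_M$ acts projectively on both factors, and projective representations of $S_3$ can be linearized. If $c$ is nonscalar on both factors, then both contain the two-dimensional irreducible representation of $S_3$. Then $H$ contains both linear characters of $S_3$, which is impossible. So $A_M$ acts by scalars on one factor. The dimension of that factor is a power of two dividing $\dim H^{A_M}=M+1$, so it equals one.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $E$ be a normal subgroup of $G$ that properly contains the scalars. Let $E_c$ be generated by the scalars and the commutators $x^{-1}cxc^{-1}$ with $x\in E$. Then $A_{M-3}$ does not centralize $E_c$.
\end{lemma}

\begin{proof}
Suppose it does. The group $G_{M-3}$ normalizes $E_c$, so $G_{M-3}^+$ centralizes $E_c$. By Lemma~\ref{lem:lines}, $E_c$ is supported on the last three sites. By symmetry, for every $3$-cycle $c'$ and $x\in E$, the commutator $x^{-1}c'xc'^{-1}$ is supported on the sites moved by $c'$.

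The group $E_c$ contains a nonscalar element. Otherwise every conjugate of $A_M$ would centralize $E$ modulo scalars. Being perfect, it would centralize $E$, contrary to the irreducibility of $G_M^+$.

Let $x\in E$ act trivially on two sites $a,b$. Let $j$ be a third site and let $J$ be the set of remaining sites. Conjugating $x$ by the cycle $(j\,a\,b)$ gives an element $x'$ supported on $J\cup\{a\}$, and $x^{-1}x'$ is supported on $\{j,a,b\}$. For an operator $y$ on $J$ we therefore have $xyx^{-1}=x'yx'^{-1}$, so this operator is again supported on $J$. Hence $x$ is the tensor product of a unitary $u$ on site $j$ and a unitary on $J$. Since $j$ was arbitrary, $x$ is a product of one-site unitaries. Moreover, $xx'^{-1}=u_ju_a^{-1}$ lies in $E$.

Let $\mathcal U=\{u\in\U(V)\mid u_1u_2^{-1}\in E\}$. We have shown that every element of $E$ that acts trivially on two sites is a tensor product of elements of $\mathcal U$. Applying this to $E_c$ shows that $\mathcal U$ contains a nonscalar element. Applying it to $\gamma u_iu_{n+1}^{-1}\gamma^{-1}$, for $\gamma\in\Gamma\cup\Gamma^{-1}$, $u\in\mathcal U$ and $i\leq n$, shows that $\gamma u_i\gamma^{-1}$ is a tensor product of elements of $\mathcal U$. So every $G_N$ normalizes the group generated by the $u_i$ with $u\in\mathcal U$ and $i\leq N$. This is a nonscalar group of product operators, which contradicts eventual universality.
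\end{proof}

We need the following extract from the classification of characters of prime power degree \cite{MZ,BBOO}. The other entries of that classification have odd degree, or belong to groups whose simple quotient does not contain $A_{18}$.

\begin{theorem}[\cite{MZ,BBOO}]\label{thm:MZ}
Let $L$ be a finite quasi-simple group whose simple quotient contains $A_{18}$, and let $\chi$ be a faithful irreducible character of $L$ whose degree is a power of two. Then $\chi$ is the Steinberg character of a group of Lie type in characteristic two, or $L=A_m$ and $\chi$ is the nontrivial constituent of the natural permutation character, or $L$ is the double cover of some $A_m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, let $\bar E$ be a minimal nontrivial closed normal subgroup of the compact Lie group $\bar G=G/\U(1)$, and let $E\subseteq G$ be its preimage. Either $\bar E$ is a finite elementary abelian group, or it is a direct product of $k$ isomorphic nonabelian simple groups, which are finite or connected. By Lemma~\ref{lem:primitive}(i), the algebra spanned by $E$ has trivial center. By part (ii), it equals $\End(H)$. So $E$ is irreducible.

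\emph{The abelian case.} Suppose that $\bar E$ is abelian. Lifts of its elements span $\End(H)$, and transform under conjugation by $E$ through distinct characters. So they form a basis, and $|\bar E|=4^M$. Conjugation by $c$ is monomial in this basis, whence
\[
4^{M-2}=|\Tr c|^2\leq|C_{\bar E}(c)|.
\]
Therefore $E_c/\U(1)\cong\bar E/C_{\bar E}(c)$ is an $\mathbb F_2$-space of dimension at most four. The simple group $A_{M-3}$ is larger than $\mathrm{GL}_4(2)$, so it acts trivially on this space. Being perfect, it centralizes $E_c$. This contradicts Lemma~\ref{lem:normal}.

\emph{Several simple factors.} Suppose that $k\geq2$. The preimages of distinct simple factors commute, since the factors are perfect. So $H=U_1\otimes\cdots\otimes U_k$ with $\dim U_i\geq2$, the group $E$ consists of product operators, and $G$ permutes the algebras $\End(U_i)$. By Lemma~\ref{lem:primitive}(ii), $S_M$ permutes them transitively. As $k\leq M$, either $k=2$, or $k=M$ and the action is the natural one.

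If $k=2$, then $\tau$ exchanges the two factors and $|\Tr\tau|\leq2^{M/2}$, which is false. If $k=M$, then $\dim U_i=2$, so the stabilizer of $i$ in $A_M$ acts trivially on $\End(U_i)$. It follows that $E_c$ lies in $\End(U_{M-2}\otimes U_{M-1}\otimes U_M)$, and that $A_{M-3}$ centralizes this algebra. This again contradicts Lemma~\ref{lem:normal}.

So $\bar E$ is simple, and $\bar G$ embeds in $\operatorname{Aut}(\bar E)$. The representation $H$ of $[E,E]$ is irreducible. It is not self-dual, since an invariant bilinear form would span a $G$-stable line.

\emph{A finite simple factor.} Suppose that $\bar E$ is finite. Its outer automorphism group is solvable, so $\bar E$ contains $A_M$. Apply Theorem~\ref{thm:MZ} to $L=[E,E]$. The characters in the first two cases are real, so they are excluded. Faithful irreducible characters of the double cover of $A_m$ vanish on the lifts of involutions. But a double transposition of the sites has trace $2^{M-2}\neq0$, which excludes the third case.

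\emph{A connected simple factor.} Let $L$ be the simply connected cover of $\bar E$. Write $H(\mu)$ for its irreducible representation of highest weight $\mu$, and let $H=H(\lambda)$. Since $H$ is not self-dual, $L$ has type $A_\ell$ with $\ell\geq2$, type $D_\ell$ with $\ell$ odd, or type $E_6$. In these types an outer automorphism sends $H$ to its dual. Hence $\bar G=\bar E$.

We claim that $\lambda$ is fundamental. Lift $\tau$ to $\tilde\tau\in L$. Write $c$ as a commutator of two transpositions of the last three sites, and let $\tilde c\in L$ be the commutator of their lifts. Then $\tilde c$ acts as $c$ on $H$, and commutes with the lifts of all elements of $G_{M-3}$. For $\mu\neq0$, linearize the projective action of $S_3$ on $H(\mu)$. As $\tilde c$ is not central, it has both primitive cube roots of unity $\omega,\bar\omega$ as eigenvalues there, and $\tilde\tau$ exchanges the two eigenspaces.

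The ring $\bigoplus_\mu H(\mu)$, with the Cartan product, is a unique factorization domain on which $L$ acts by automorphisms. Indeed, it is the ring of invariants of a maximal unipotent subgroup in the factorial ring $\C[L_\C]$ \cite{Pop}. By the grading, the nonzero elements of $H(\mu)$ are irreducible if $\mu$ is fundamental.

Suppose that $\lambda=\mu_1+\cdots+\mu_m$, with all $\mu_i$ fundamental and $m\geq2$. Fix $i$. For $j\neq i$ choose eigenvectors $p_j\in H(\mu_j)$ of $\tilde c$, with eigenvalues in $\{\omega,\bar\omega\}$ whose product is $\bar\omega$. Let $p_i\in H(\mu_i)$ be any $\omega$-eigenvector. The product $p_1\cdots p_m\in H$ is fixed by $c$. It is then fixed by $\tau$, since the sign representation does not occur. By unique factorization, $\tilde\tau p_i$ is proportional to some $p_j$, and $j\neq i$ because $\tilde\tau p_i$ has eigenvalue $\bar\omega$. So the $\omega$-eigenspace of $H(\mu_i)$ is a finite union of lines, and hence a line. The product of these $m$ lines is a line in $H$ stable under $G_{M-3}$. This is impossible, as $H$ is a sum of copies of the irreducible module $H_{M-3}$. The claim follows.

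The fundamental representations that are not self-dual are among the following: those of $E_6$ of dimensions $27$ and $351$, the half-spin representations, and the exterior powers $\bigwedge^j\C^m$. The dimensions for $E_6$ are not powers of two. For a half-spin representation we have $\ell=M+1$, and the character at a rotation with angles $\theta_1,\ldots,\theta_\ell$ is
\[
\frac12\Big(\prod_j2\cos(\theta_j/2)\pm\prod_j2i\sin(\theta_j/2)\Big).
\]
For an involution of the adjoint group, either both $0$ and $\pi$ occur among the angles, or all angles are $\pm\pi/2$. This gives $|\Tr\tau|\leq2^{\ell/2}<2^{M-1}$, a contradiction. So $H=\bigwedge^j\C^m$. A prime power dividing $\binom mj$ is at most $m$, and therefore $j\in\{1,m-1\}$. Thus $L$ acts as $\mathrm{SU}(H)$, and $G=\U(H)$.
\end{proof}

\end{document}
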